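\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hC}{\widehat{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Minimum-cost matching in a random graph: a second moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of a graph $G$ independent exponential costs of rate one, and let $C(G)$ be the least cost of a perfect matching. Frieze and Johansson proved that if $np\gg(\log n)^2$ then w.h.p.\ the expected value of $C(G)$ is $(1+o(1))\frac{\pi^2}{6p}$ for the random bipartite graph $G_{n,n,p}$ and $(1+o(1))\frac{\pi^2}{12p}$ for $G_{n,p}$, and that $C(G)$ is concentrated. We give one short proof for both models, which needs only $np\gg\log n$. The constants come from symmetry and Chebyshev's inequality. The known limits for $K_{n,n}$ and $K_n$ are not assumed; they are recovered as the case $p=1$.
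\end{abstract}

\section{Introduction}
Several optimization problems on the complete graph with independent random edge costs have an optimal value that can be found asymptotically. Two well-known examples are the $\zeta(3)$ limit of Frieze \cite{F85} for spanning trees and the results of Janson \cite{J99} on shortest paths. This paper is about perfect matchings.

M\'ezard and Parisi \cite{MP85} predicted that, with exponential costs of rate one, the cheapest perfect matching has limiting cost $\pi^2/6$ in $K_{n,n}$ and $\pi^2/12$ in $K_n$. The $\pi^2/6$ limit was established by Aldous \cite{A92,A01}. Linusson and W\"astlund \cite{LW04} and Nair, Prabhakar and Sharma \cite{NPS05} then proved an exact formula for $K_{n,n}$, and W\"astlund found short proofs for $K_{n,n}$ \cite{W09} and for $K_n$ \cite{W08}.

Frieze and Johansson \cite{FJ} extended both limits to random graphs of average degree $\gg(\log n)^2$. Following W\"astlund, they add a vertex whose edge costs have a rate tending to zero, and track the chance that it enters the optimal matching as that matching grows one edge at a time. This calls for careful conditioning on the exponential costs. One argument handles the bipartite graph, and two different exposure processes give the upper and lower bounds for $G_{n,p}$. Frieze \cite{F21} later used the same method for dense pseudo-random bipartite graphs with added random edges.

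We give a simpler proof of the theorems of \cite{FJ}, under a weaker assumption on $p$. Let $G_{n,n,p}$ and $G_{n,p}$ be obtained from $K_{n,n}$ and $K_n$ by keeping each edge independently with probability $p$. For $G_{n,p}$ we take $n$ to be even. The edges receive independent exponential costs of rate one. We write $C(G)$ for the minimum cost of a perfect matching of $G$, with $C(G)=\infty$ if there is none.

\begin{theorem}\label{th1}
If $np/\log n\to\infty$ and $G=G_{n,n,p}$, then w.h.p.\ $\E{C(G)\mid G}=(1+o(1))\frac{\pi^2}{6p}$.
\end{theorem}

The expectation is over the costs. The abbreviation w.h.p.\ means with probability $1-o(1)$, here over the choice of $G$.

\begin{theorem}\label{th2}
If $np/\log n\to\infty$ and $G=G_{n,p}$, then w.h.p.\ $\E{C(G)\mid G}=(1+o(1))\frac{\pi^2}{12p}$.
\end{theorem}

In the concentration result, the probability is over both the graph and the costs.

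\begin{theorem}\label{th3}
Suppose that $np/\log n\to\infty$, and fix $\e,K>0$. For all sufficiently large $n$,
$$
\Pr\brac{\left|pC(G_{n,n,p})-\frac{\pi^2}{6}\right|\geq\e}\leq n^{-K}
\quad\text{and}\quad
\Pr\brac{\left|pC(G_{n,p})-\frac{\pi^2}{12}\right|\geq\e}\leq n^{-K}.
$$
\end{theorem}

The simplification lies in Lemma \ref{key}. We add two \emph{ordinary} vertices, so that their chances of being left unmatched are known by symmetry. There is then no exposure process and no use of the memoryless property. Beyond elementary probability, the only result we quote is the bounded differences inequality.

Several ingredients are taken from earlier work. Measuring a cost difference with an extra vertex, and summing these differences as in \eqref{tele}, are ideas of W\"astlund \cite{W08,W09}, who traces the extra vertex to Buck, Chan and Robbins \cite{BCR}. Equation \eqref{Q} is a form of the cavity recursion of M\'ezard and Parisi; see \cite{Wrs}. The variance estimate is in the spirit of the leave-one-out bounds of Rogers and Wagner \cite{RW}. Finding short augmenting paths by expansion and then truncating the costs follows Talagrand \cite{T95}; see also \cite{FS,FJ,F21}. That these paths are shorter when many vertices are unmatched is used in \cite[Section 2.10]{Wrs}.

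\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{main}
We treat the two models together.
\begin{itemize}
\item For $G=G_{n,p}$, let $N=n$ and $\beta=1$, and let $\Gamma_t$ be the complete graph on $[t]$. We regard the vertices of a complete graph as forming a single \emph{class}.
\item For $G=G_{n,n,p}$, let $N=2n$ and $\beta=1/2$, and let $\Gamma_t$ be the complete bipartite graph whose two classes are the odd and the even elements of $[t]$.
\end{itemize}
Thus $G$ is a random subgraph of $\Gamma_N$, each class of $\Gamma_t$ has $\beta t+O(1)$ vertices, and the constant we are aiming for is $\gamma=\pi^2/(12\beta)$.

It is convenient to give every edge $e$ of $\Gamma_N$ a bounded cost $w(e)$. If $e$ belongs to $G$ and costs less than $N$ then it keeps its cost. Otherwise we choose $w(e)$ independently and uniformly from $[N,2N]$. The $w(e)$ are independent, with a common continuous distribution on $[0,2N]$, and
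\begin{equation}\label{law}
\Pr(w(e)\leq x)=p(1-e^{-x})\qquad\text{for }0\leq x\leq 1.
\end{equation}
Almost surely, distinct sets of edges have distinct total costs, and we assume this throughout. Let $C^*$ be the minimum $w$-cost of a perfect matching of $\Gamma_N$. We will show that, for fixed $\e,K>0$,
\begin{align}
p\,\E{C^*}&\to\gamma,\label{mean}\\
\Pr\brac{p\,|C^*-\E{C^*}|\geq\e}&\leq N^{-K}\qquad\text{for large }N.\label{conc}
\end{align}

All three theorems follow from these statements. Indeed, $G$ and $\Gamma_N$ have the same matchings of cost less than $N$, so $C(G)=C^*$ whenever $C^*<N$. Since $1/p=o(N)$, \eqref{mean} and \eqref{conc} give Theorem \ref{th3}. In particular $G$ has a perfect matching w.h.p. Put $Z=|pC(G)-\gamma|$ if it has one, and $Z=0$ if not. A perfect matching chosen without looking at the costs has cost equal to a sum of $N/2$ exponentials, so $\E{Z^2}=O(N^2)$. By the Cauchy--Schwarz inequality and Theorem \ref{th3} with $K=4$,
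$$
\E{Z}\leq\e+\brac{\E{Z^2}\Pr(Z\geq\e)}^{1/2}=\e+o(1).
$$
As $\e$ is arbitrary, $\E{Z}\to0$. Markov's inequality now gives $\E{Z\mid G}=o(1)$ w.h.p., and this implies Theorems \ref{th1} and \ref{th2}.

We prove \eqref{mean} in the rest of this section, and \eqref{conc} in Section \ref{sconc}.

\subsection{Outline of the proof}
Consider the cheapest matching with $k$ edges in $\Gamma_t$. It misses a proportion $q=1-2k/t$ of the vertices. Add a new vertex, and let $Q$ be the probability, given the old costs, that the new optimum misses it. By symmetry $\E{Q}$ is close to $q$. Adding a second vertex shows that $\E{Q^2}$ is close to $q^2$, so $Q$ itself is close to $q$. On the other hand, $-\log Q$ is essentially $p$ times a sum of cost differences, one for each neighbor of the new vertex. This determines the mean of such a difference (Lemma \ref{key}), and these means telescope to $\E{C^*}$. A crude bound on the cost of one augmentation (Lemma \ref{aug}) justifies the passages to the limit.

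\subsection{Proof details}
A \emph{$k$-matching} is a matching with $k$ edges. For a graph $H$ with costs $w$, let $M_k(H)$ be its cheapest $k$-matching and let $C_k(H)$ be the cost of $M_k(H)$. For $1\leq k\leq t/2$, put
$$
\Delta(t,k)=C_k(\Gamma_t)-C_{k-1}(\Gamma_t).
$$
Every $(k-1)$-matching of $\Gamma_t$ can be extended by an edge, so $\Delta(t,k)\leq 2N$ always. The following much better bound is proved in Section \ref{saug}.

\begin{lemma}\label{aug}
For every $K>0$ there is a constant $A$ such that the following holds for large $N$. If $N/2\leq t\leq N$, $1\leq k\leq t/2$ and $m=\lfloor t/2\rfloor-k+1$, then
$$
\Pr\brac{\Delta(t,k)>\frac{A}{Np}\log^2\frac{eN}{m}}\leq N^{-K}.
$$
\end{lemma}

We also need a version of the standard exchange argument for optimal matchings.

\begin{lemma}\label{stable}
Let $z$ be a vertex of $H$ such that $H-z$ has a $k$-matching. Then at most four vertices are covered by exactly one of $M=M_k(H)$ and $M'=M_k(H-z)$.
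\end{lemma}
\begin{proof}
The components of $M\triangle M'$ are alternating paths and cycles, and the vertices in question are the ends of the paths. Define the \emph{surplus} of a component to be its number of $M$-edges minus its number of $M'$-edges. The surpluses lie in $\{-1,0,1\}$ and sum to zero.

No nonempty union $X$ of components avoiding $z$ has total surplus zero. For otherwise $M\triangle X$ and $M'\triangle X$ would be $k$-matchings of $H$ and $H-z$. They would cost more than $M$ and $M'$ respectively, and yet have combined cost $w(M)+w(M')$.

So the components avoiding $z$ either all have surplus $1$ or all have surplus $-1$. Their total must be cancelled by the component containing $z$, so there is at most one of them. Hence $M\triangle M'$ has at most two components.
\end{proof}

We can now carry out the main step.

\begin{lemma}\label{key}
Suppose that $t=t(N)$ and $k=k(N)$ satisfy $N/2\leq t\leq N$ and $1-2k/t\to q\in(0,1)$. Then
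$$
\beta tp\,\E{C_k(\Gamma_t)-C_{k-1}(\Gamma_{t-1})}\to\log\frac1q .
$$
\end{lemma}
\begin{proof}
Let $W$ be the class of $\Gamma_t$ that contains vertex $t$. For $v\in W$ put
$$
D_v=C_k(\Gamma_t)-C_{k-1}(\Gamma_t-v),\qquad\text{and let}\qquad Y=p\sum_{v\in W}D_v.
$$
Each graph $\Gamma_t-v$ is isomorphic to $\Gamma_{t-1}$, and $|W|=\beta t+O(1)$. So it is enough to show that $\E{Y}\to\log(1/q)$. Note that
\begin{equation}\label{Dv}
0\leq D_v\leq\Delta(t,k),
\end{equation}
because every $k$-matching contains a $(k-1)$-matching avoiding $v$, and $C_{k-1}(\Gamma_t-v)\geq C_{k-1}(\Gamma_t)$.

Form $H$ from $\Gamma_t$ by adding two vertices $u,u'$, each joined to all of $W$. In the non-bipartite case join them to each other as well. Give the new edges independent costs with the same distribution as the old ones. Then $H$ is again complete or complete bipartite, and $u,u'$ lie in the same class $U$. Define the events
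$$
\cE=\{M_k(H-u')\text{ misses }u\},\qquad \cE'=\{M_k(H-u)\text{ misses }u'\}.
$$
The cheapest $k$-matching of $H-u'$ that contains $uv$ costs $w(uv)+C_{k-1}(\Gamma_t-v)$, and the cheapest that misses $u$ costs $C_k(\Gamma_t)$. So $\cE$ occurs if and only if $w(uv)>D_v$ for all $v\in W$, and similarly for $\cE'$. Given the costs in $\Gamma_t$, the two events are therefore independent, and each has probability
\begin{equation}\label{Q}
Q=\prod_{v\in W}\brac{1-F(D_v)},\qquad\text{where }F(x)=\Pr(w(e)\leq x).
\end{equation}
Thus $\E{Q}=\Pr(\cE)$ and $\E{Q^2}=\Pr(\cE\cap\cE')$.

Every $k$-matching of $H$ covers exactly $2\beta k$ of the $\beta t+O(1)$ vertices of $U$, and permuting $U$ preserves the distribution of the costs. So the vertices of $U$ missed by $M_k(H)$ form a uniformly random subset of a fixed size $(q+o(1))|U|$. The same reasoning applies to $M_k(H-u')$ and $U\setminus\{u'\}$. Hence
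$$
\Pr(\cE)=q+o(1),\qquad \Pr(M_k(H)\text{ misses both $u$ and }u')=q^2+o(1).
$$
If $\cE\cap\cE'$ occurs and $M_k(H)$ covers $u$, then $u$ is covered by exactly one of $M_k(H)$ and $M_k(H-u')$. By Lemma \ref{stable} at most four vertices have this property, so by symmetry $u$ has it with probability at most $4/(|U|-1)$. The same holds with $u$ and $u'$ interchanged. Therefore
$$
\E{Q}=q+o(1),\qquad \E{Q^2}\leq q^2+o(1)+\frac{8}{|U|-1}=q^2+o(1),
$$
and Chebyshev's inequality shows that $Q\to q$ in probability.

It remains to take logarithms. Since $q>0$, the parameter $m$ of Lemma \ref{aug} is of order $N$. By that lemma and \eqref{Dv}, outside an event of probability at most $N^{-3}$ we have $\max_vD_v=O(1/(Np))=o(1)$. By \eqref{law}, $-\log(1-F(x))=px+O(px^2)$ for $0\leq x\leq1$, uniformly in $p$. So outside the exceptional event,
$$
Y=O(1)\qquad\text{and}\qquad Y=-\log Q+o(1).
$$
We always have $0\leq Y\leq 2N^2$, so the exceptional event contributes $o(1)$ to $\E{Y}$. Bounded convergence now gives $\E{Y}\to\log(1/q)$.
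\end{proof}

We turn to \eqref{mean}. For $1\leq j\leq N/2$, let $\delta_j=\E{C_k(\Gamma_t)-C_{k-1}(\Gamma_{t-1})}$, where $t=N-j+1$ and $k=N/2-j+1$. These differences telescope, and $C_0=0$, so
\begin{equation}\label{tele}
p\,\E{C^*}=p\sum_{j=1}^{N/2}\delta_j=\int_0^{1/2}Np\,\delta_{\lceil xN\rceil}\,dx.
\end{equation}
Fix $x\in(0,1/2)$ and let $j=\lceil xN\rceil$. Then $t/N\to1-x$ and $1-2k/t=(j-1)/t\to x/(1-x)$. By Lemma \ref{key} the integrand tends to $\frac{1}{\beta(1-x)}\log\frac{1-x}{x}$. Moreover, \eqref{Dv} and Lemma \ref{aug}, with $K=3$ and $m=\lceil j/2\rceil\geq xN/2$, show that for large $N$ and all $x\in(0,1/2)$,
$$
0\leq Np\,\delta_{\lceil xN\rceil}\leq A\log^2\frac{2e}{x}+1.
$$
This bound is integrable. Dominated convergence and the substitution $q=x/(1-x)$ give
$$
p\,\E{C^*}\to\frac1\beta\int_0^{1/2}\frac{1}{1-x}\log\frac{1-x}{x}\,dx
=\frac1\beta\int_0^1\frac{\log(1/q)}{1+q}\,dq
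=\frac1\beta\sum_{i=1}^\infty\frac{(-1)^{i-1}}{i^2}=\frac{\pi^2}{12\beta},
$$
which is \eqref{mean}.

\subsection{Proof of Lemma \ref{aug}}\label{saug}
Let $\ell=\log(eN/m)$. Then $1\leq\ell\leq\log(eN)$, and $m\ell\geq\log N$ because $m\log(eN/m)$ increases on $[1,N]$. Let $a=40000+20K$, and call an edge of $\Gamma_t$ \emph{cheap} if its cost is at most $\tau=a\ell/(Np)$. Our assumption on $p$ gives $\tau\leq1$ for large $N$. By \eqref{law}, the edges are then cheap independently, each with probability at least $p\tau/2=a\ell/(2N)$.

We claim that the following both hold with probability at least $1-N^{-K}$.
\begin{itemize}
\item[(a)] Every $S\subseteq[t]$ with $m\leq|S|\leq N/100$ is joined by cheap edges to at least $8|S|$ vertices outside $S$.
\item[(b)] There is a cheap edge between any two disjoint sets $S,T\subseteq[t]$ of size at least $N/100$, provided in the bipartite case that they lie in opposite classes.
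\end{itemize}
If (a) fails for a set $S$ of size $s$, then there is a set $R$ of size $8s$ such that no cheap edge joins $S$ to $[t]\setminus(S\cup R)$. All degrees in $\Gamma_t$ are at least $N/4-1$, so this concerns at least $s(N/4-1-9s)\geq sN/10$ edges. For $s\geq m$ we have $\binom Ns\binom N{8s}\leq(eN/s)^{9s}\leq e^{9\ell s}$. Hence (a) fails with probability at most
$$
\sum_{s\geq m}e^{9\ell s-a\ell s/20}\leq\sum_{s\geq m}e^{-(K+1)\ell s}\leq2N^{-K-1}.
$$
Similarly, (b) fails with probability at most $4^Ne^{-aN/20000}\leq(4/e^2)^N$. This proves the claim.

Assume (a) and (b), and let $M=M_{k-1}(\Gamma_t)$. It misses $2m$ or $2m+1$ vertices. Choose two disjoint sets of $m$ missed vertices, in opposite classes if $\Gamma_t$ is bipartite. With these sets as roots we grow two vertex-disjoint alternating forests, in rounds. The roots are \emph{outer} vertices. Call an edge $xy\in M$ \emph{free} if it is disjoint from both forests. If $xy$ is free and a cheap edge joins $x$ to an outer vertex $v$, then we may attach the path $v,x,y$ to the forest of $v$, and declare $y$ outer.

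Suppose that after $i$ rounds each forest has $s=2^im$ outer vertices, and so $2s-m$ vertices in all. Then all but at most $2(2s-m)+1<4s$ vertices of $\Gamma_t$ lie on free edges. If $s\leq N/100$, then by (a) the outer vertices of each forest have cheap edges to at least $4s$ vertices on free edges. So each forest has at least $2s$ free edges available to it. In the next round we attach $s$ of these to the first forest and $s$ different ones to the second. This doubles $s$.

We stop as soon as $s>N/100$. Since $2^im\leq N$, the number of rounds is $i\leq\log_2(N/m)\leq2(\ell-1)$. Outer vertices lie in the same class as their roots, so (b) provides a cheap edge between outer vertices of the two forests. Extend this edge within each forest back to a root. The forests are disjoint, so the result is an augmenting path for $M$. It has at most $2i+1\leq4\ell$ edges outside $M$, and they are all cheap. Therefore
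$$
\Delta(t,k)\leq4\ell\tau=\frac{4a\ell^2}{Np},
$$
and the lemma holds with $A=4a$.\qed

\section{Proof of Theorem \ref{th3}}\label{sconc}
As we saw at the start of Section \ref{main}, only \eqref{conc} remains to be proved. Apply Lemma \ref{aug} with $t=N$ and with $K+4$ in place of $K$. With probability at least $1-N^{-K-3}$,
\begin{equation}\label{allk}
\Delta(N,k)\leq\mu:=\frac{A\log^2(eN)}{Np}\qquad\text{for all }1\leq k\leq N/2.
\end{equation}
Let $\hC$ be the minimum cost of a perfect matching of $\Gamma_N$ under the truncated costs $\min\{w(e),\mu\}$. Clearly $0\leq\hC\leq C^*\leq N^2$. A perfect matching with exactly $j$ edges of $w$-cost greater than $\mu$ has truncated cost at least $C_{N/2-j}(\Gamma_N)+j\mu$, and this is at least $C^*$ when \eqref{allk} holds. Consequently
\begin{equation}\label{trunc}
\Pr(\hC\neq C^*)\leq N^{-K-3}\qquad\text{and}\qquad 0\leq\mathbf{E}[C^*-\hC]\leq N^{-1}.
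\end{equation}

We now use the bounded differences inequality \cite{McD}. It states that if $f$ is a function of $N$ independent random vectors, and changing any one of them changes $f$ by at most $\mu$, then $\Pr(|f-\E{f}|\geq x)\leq2\exp\{-2x^2/(N\mu^2)\}$ for all $x>0$. Let the $v$th vector list the costs of the edges that join $v$ to smaller vertices. A matching uses at most one of these edges, so changing this vector changes $\hC$ by at most $\mu$. Thus
$$
\Pr\brac{|\hC-\mathbf{E}[\hC]|\geq\frac{\e}{2p}}\leq2\exp\left\{-\frac{\e^2N}{2A^2\log^4(eN)}\right\}.
$$
Together with \eqref{trunc} this proves \eqref{conc}, and so all three theorems.\qed

\section{Final remarks}
The assumption on $p$ cannot be weakened in Theorem \ref{th3}. If $np\leq c\log n$ for a constant $c$ and $n$ is large, then a given vertex is isolated with probability at least $(1-p)^n\geq n^{-2c}$. It is natural to ask whether Theorems \ref{th1} and \ref{th2} hold whenever $np-\log n\to\infty$. Lemma \ref{aug} does not cover that range.

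Our method gives limits, and not the exact finite formula of \cite{LW04,NPS05,W09}. It also relies on the vertices of a class being exchangeable, so it does not apply directly to a fixed regular graph. The corresponding conjecture for regular bipartite graphs is stated in \cite{FJ} and corrected in \cite{F21}.

\end{document}
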